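\documentclass[10pt,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tev}{t_{\mathrm{ev}}}

\begin{document}

\title{\textbf{Complete and unitary evaporation of a black hole from overlapping time slices}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study black hole evaporation in the coherent-state approach to canonical quantum gravity, where the Hamiltonian is a mass-weighted sum of projectors onto nonorthogonal time slices. A recent toy model in this framework uses an anti-universe, a final boundary condition and a violation of the entropy bound. We show that all three can be removed. We add the free Hamiltonian of the outgoing quanta and let the overlaps scale as the inverse of the black hole entropy. The resulting Hamiltonian is time independent and nonnegative. We prove that every initial microstate evaporates completely, and that the mass follows the $(3+1)$-dimensional Stefan-Boltzmann law with relative fluctuations of $M^3$ at most of order $S_{\mathrm{BH}}^{-1/2}$. The proof holds at fixed small coupling, uniformly in time and in the initial mass, and uses no Markov approximation. The mass law is independent of how microstates are passed to the radiation. For generic choices that respect the entropy bound, the entanglement entropy follows the Page curve in the time of the asymptotic clock.
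\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hawking radiation makes a Schwarzschild black hole lose mass at the rate $\dd M/\dd t=-\ell/M^2$, where $\ell$ depends on the radiated fields \cite{Hawking75}. The same calculation leaves the radiation in a mixed state, which is the information loss paradox \cite{Hawking76}. If the evolution is unitary and the black hole has $e^{S_{\mathrm{BH}}}$ states \cite{Bekenstein}, the entanglement entropy should instead rise and fall along the Page curve \cite{Page93,Page13}. A quantum model of evaporation ought to obtain both the mass law and the Page curve from one Schr\"odinger equation, with a Hamiltonian that is time independent and bounded below.

Wang, Mann and Yeom \cite{WMY}, building on Ref.~\cite{WSYMF}, proposed such an equation within canonical quantum gravity. They represent time slices by nonorthogonal coherent states, whose overlaps induce transitions between different masses. Their toy model is argued to be semi-classical after coarse-graining and unitary before it. To obtain complete evaporation they add an anti-universe and impose a final boundary condition. The entanglement entropy then grows past $S_{\mathrm{BH}}$, and this violation of the entropy bound is presented as the cost of the construction. Their quanta have a single frequency, and continuous frequencies and the $(3+1)$-dimensional law are left open for this model.

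In this paper, we keep the form of their Hamiltonian and the geometric decay of the overlaps, and we let the emitted quanta propagate. Theorem~\ref{th:mass} shows that the black hole then evaporates completely and obeys the $(3+1)$-dimensional mass law, with an explicit error bound. Theorem~\ref{th:page} shows that the same dynamics is compatible with the entropy bound and yields the Page curve. The main work lies in Theorem~\ref{th:mass}. It controls of order $S_{\mathrm{BH}}$ successive emissions, including reabsorption and memory effects, while the ratio of line width to level spacing stays fixed. To our knowledge, no earlier model with a fixed nonnegative Hamiltonian has been proved to give both results. Ours is still a toy model, and we list its limitations in Sec.~\ref{sec:con}.

The plan is as follows. Sec.~\ref{sec:pre} reviews the framework, explains why overlaps alone are insufficient, and describes related work. Sec.~\ref{sec:sem} defines the model and proves the mass law. Sec.~\ref{sec:uni} treats the entropy, and Sec.~\ref{sec:con} concludes. The Appendix proves the uniform estimates. We set $G=\hbar=c=k_B=1$.

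\section{\label{sec:pre}Preliminaries: evaporation from nonorthogonal time slices}

\subsection{The coherent-state Hamiltonian}

With an ideal, decoupled clock at infinity, the Wheeler-DeWitt equation \cite{DeWitt} reduces to a Schr\"odinger equation for the state conditioned on the clock reading $t$ \cite{PW}. Refs.~\cite{WMY,WSYMF} make two further postulates.
\begin{enumerate}
\item \textit{Overlaps}: The slices $|\tilde n\rangle$, of mass $E_n$, satisfy $\langle\tilde m|\tilde n\rangle=\varepsilon^{|n-m|}$ with $0<\varepsilon\ll1$.
\item \textit{Hamiltonian}: The evolution is generated by $H_G=\sum_nE_n|\tilde n\rangle\langle\tilde n|$.
\end{enumerate}

\subsection{Why overlaps alone are insufficient}

Both papers note a tension between mass loss and energy conservation. The following statement makes it quantitative.

\begin{proposition}\label{pr}
Assume the two postulates for finitely many slices with $E_n\ge0$. For a unit vector $\psi(t)$ evolving in their span, put $F_n=|\langle\tilde n|\psi(t)\rangle|^2$ and $\bar M(t)=\sum_nE_nF_n/\sum_nF_n$. Then, for any two times,
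\begin{equation}
\bar M(t)\ge\left(\frac{1-\varepsilon}{1+\varepsilon}\right)^2\bar M(t').
\end{equation}
\end{proposition}

\begin{proof}
The numerator is $\langle H_G\rangle$, which is conserved. The denominator lies between the extreme eigenvalues of the Gram matrix. This is a Toeplitz matrix with symbol $(1-\varepsilon^2)/|1-\varepsilon e^{ik}|^2$, so its eigenvalues lie between $(1-\varepsilon)/(1+\varepsilon)$ and $(1+\varepsilon)/(1-\varepsilon)$.
\end{proof}

Thus $H_G$ can remove only a fraction $O(\varepsilon)$ of the mean mass. A noninteracting anti-universe does not change this, since each factor of a product state evolves separately. A final condition does not change it either, since the bound holds in both time directions. The lost mass must be carried away by a system with its own energy.

\subsection{Related approaches}

\begin{enumerate}
\item \textit{Prescribed emission steps}: Many unitary models release radiation in externally specified steps or on a given schedule \cite{Page93,HP,OP,LV,Abutaleb}. Akil et al.\ \cite{Akil} include back-reaction and thermal weights, and prove complete evaporation as the number of steps tends to infinity. Their steps are isometries and are not generated by a Hamiltonian.
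\item \textit{Fixed Hamiltonians}: Page-like curves arise for free fermions \cite{Kehrein} and for random Hamiltonians \cite{dBHR}. These models do not aim to derive the Schwarzschild mass law. Ref.~\cite{WSYMF} compares $H_G$ with that law numerically, using a spectrum chosen to fit it.
\item \textit{Rigorous radiative decay}: Markovian decay is derived by sending the coupling to zero for a fixed atom \cite{Davies,DDR}. De Roeck and Kupiainen \cite{DRK} prove relaxation of a fixed atom at small nonzero coupling to a Bose field. Our field is simpler than theirs, but we need estimates that are uniform as the number of levels diverges.
\end{enumerate}

We borrow the equally spaced area spectrum from Bekenstein and Mukhanov \cite{BM}. Each emission in our model is a Friedrichs problem \cite{Friedrichs}, and nested resolvents are a standard description of cascades \cite{CDG}.

\section{\label{sec:sem}Semi-classical mass loss in the coarse-grained description}

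\subsection{Toy model with propagating radiation}

\subsubsection{Masses and quanta}

Fix $\sigma>0$ with $e^\sigma$ an integer. The masses, gaps and relative gaps are
\begin{equation}
E_n=\mu\sqrt n,\qquad \mu^2=\frac{\sigma}{4\pi},\qquad \Delta_n=E_n-E_{n-1},\qquad \kappa_n=\frac{\Delta_n}{E_n}\le\frac1n .
\end{equation}
Hence $S_{\mathrm{BH}}=4\pi E_n^2=n\sigma$, and $\Delta_n\simeq\sigma T_H$ with $T_H=1/(8\pi E_n)$. The initial mass is $M_0=E_N$.

A quantum is an outgoing massless particle with frequency $\omega>0$ and an internal label of dimension $q$. Its Hilbert space is $\mathfrak h=L^2(0,\infty)\otimes\mathbb C^q$ and its Hamiltonian is $\omega$. As in Ref.~\cite{WMY}, the quanta are distinguishable.

Fix a smooth, even probability density $f$ supported in $[-\frac12,\frac12]$, with $f(0)>0$, and a coupling $0<\alpha\le1/16$. The wave packets and overlaps are
\begin{equation}\label{eq:scale}
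g_n(\omega)=\left[\frac1{\Delta_n}f\!\left(\frac{\omega}{\Delta_n}-1\right)\right]^{1/2},\qquad \varepsilon_n=\sqrt\alpha\,\kappa_n .
\end{equation}
This is our scaling assumption. The bandwidth of a quantum and the transition energy $E_n\varepsilon_n$ are both set by the Hawking temperature. It implies $\varepsilon_n\propto1/S_{\mathrm{BH}}$ at large $n$.

\subsubsection{Slices and Hamiltonian}

Let $B_n$ be a finite-dimensional space of microstates of mass $E_n$, and let $W_n:B_n\to\mathbb C^q\otimes B_{n-1}$ be isometries. Both are arbitrary in this section. Start from $\mathcal H_0=B_0$, $Z_0=1$ and $H_0=0$, and define
\begin{align}
\mathcal H_n&=B_n\oplus(\mathfrak h\otimes\mathcal H_{n-1}),\\
Z_nb&=\sqrt{1-\varepsilon_n^2}\;b\;\oplus\;\varepsilon_n\,g_n\otimes(1\otimes Z_{n-1})W_nb,\qquad b\in B_n,\\
H_n&=E_nZ_nZ_n^\dagger+\big[\,0\oplus(\omega+H_{n-1})\big].
\end{align}
The map $Z_n$ is an isometry, and $Z_nb$ is the slice of mass $E_n$ with microstate $b$. Unrolling the recursion gives
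\begin{equation}\label{eq:H}
H_N=\sum_{n=1}^NE_nP_n+H_{\mathrm{rad}}\ \ge0 .
\end{equation}
Here $P_n$ projects onto the slices of mass $E_n$, with the $N-n$ earlier quanta in any state. The operator $H_{\mathrm{rad}}$ is the sum of the frequencies of the quanta present. Thus Eq.~\eqref{eq:H} is the second postulate with free radiation added. We impose only the initial condition $\Psi(0)=Z_Nb$, with $\|b\|=1$.

\subsubsection{Coarse-grained state}

Write $h_n$ and $s_n$ for the Hamiltonian and slice in the special case $q=1$, $B_n=\mathbb Ce_n$, $W_ne_n=e_{n-1}$. The states $|\tilde n\rangle=g_N\otimes\cdots\otimes g_{n+1}\otimes s_n$ satisfy
\begin{equation}
\langle\tilde m|\tilde n\rangle=\varepsilon_{m+1}\varepsilon_{m+2}\cdots\varepsilon_n\qquad(m<n),
\end{equation}
which is the first postulate with a mass-dependent overlap.

The general case reduces exactly to this one. Define isometries $J_n$ recursively by $J_n(e_n\otimes b)=b$ and $J_n(\chi\otimes\psi\otimes b)=\chi\otimes(1\otimes J_{n-1})(\psi\otimes W_nb)$, where $\chi\in L^2(0,\infty)$ and tensor factors are reordered as needed. Induction gives $Z_nb=J_n(s_n\otimes b)$ and then $H_nJ_n=J_n(h_n\otimes1)$. Therefore
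\begin{equation}\label{eq:state}
\Psi(t)=\sum_{n=0}^N\psi_n(t)\otimes U_nb,\qquad U_n=W_{n+1}\cdots W_N,\qquad \psi_n(t)=\Pi_ne^{-ih_Nt}s_N ,
\end{equation}
where $\Pi_n$ projects onto the sector with $N-n$ quanta. The mass $M$ takes the value $E_n$ with probability $p_n(t)=\|\psi_n(t)\|^2$. This probability does not depend on $b$, $B_n$ or $W_n$.

\subsection{The mass law}

Throughout, $c$ and $C$ denote positive constants that depend only on $f$. Constants $K$ may also depend on $\alpha$ and $\sigma$. None depends on $n$, $N$ or $t$.

\begin{theorem}\label{th:mass}
There are $\alpha_0>0$ and a continuous function $\tau$ on $(0,\alpha_0]$, both depending only on $f$, with $c/\alpha\le\tau(\alpha)\le C/\alpha$ and the following property. For $\alpha\le\alpha_0$, put
\begin{equation}
\ell=\frac{\sigma^2}{64\pi^2\tau(\alpha)},\qquad \tev=\frac{M_0^3}{3\ell}.
\end{equation}
Then, for every $N\ge1$ and every initial microstate:
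\begin{enumerate}
\item[(i)] For all $t\ge0$ and $\delta>0$, with $x_+=\max(x,0)$,
\begin{equation}\label{eq:main}
\mathrm{Prob}_t\Big(\big|M^3-(M_0^3-3\ell t)_+\big|>\delta M_0^3\Big)\le\frac{K}{\delta^2N}.
\end{equation}
\item[(ii)] The evaporation is complete, $p_0(t)\to1$ as $t\to\infty$, and the mean lifetime satisfies
\begin{equation}\label{eq:life}
\left|\int_0^\infty\big(1-p_0(t)\big)\,\dd t-\tev\right|\le\frac{K\,\tev}{\sqrt N}.
\end{equation}
\end{enumerate}
\end{theorem}

Eq.~\eqref{eq:life} excludes a long-lived remnant in this model. Any prescribed $\ell>0$, including Hawking's value, can be matched exactly. Indeed, $\tau$ takes every value above $\tau(\alpha_0)$, so it suffices to fix $\sigma$ large enough and then adjust $\alpha$. Neither choice depends on $M_0$.

We prove the theorem in three steps. We first compute the amplitudes, then find when each mass is occupied, and finally control the distribution at a given time.

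\subsection{Exact amplitudes}

Let $\rho_n$ be the spectral measure of $(h_n-E_n)/\Delta_n$ in the state $s_n$. Set $\Delta_0=\Delta_1$, so that $\rho_0$ is the unit mass at zero. The ratios $r_n=\Delta_{n-1}/\Delta_n$ obey $1\le r_n\le3$ and $r_n-1\le C/n$. In the state $g_n\otimes s_{n-1}$, the operator $(\omega+h_{n-1}-E_n)/\Delta_n$ has spectral density
\begin{equation}
\varphi_n(y)=\int f(y-r_ny')\,\rho_{n-1}(\dd y').
\end{equation}
For $\mathrm{Im}\,y>0$ define
\begin{equation}\label{eq:D}
D_n(y)=y-\alpha\int\frac{(1+\kappa_nv)\varphi_n(v)}{y-v}\,\dd v,\qquad R_n(y)=\frac{1+\kappa_ny}{D_n(y)} .
\end{equation}
The weight $(1+\kappa_nv)\varphi_n(v)$ is nonnegative because $\omega+h_{n-1}\ge0$.

The Hamiltonian $h_n$ is the rank-one perturbation of $h_n^0=0\oplus(\omega+h_{n-1})$ by $E_n|s_n\rangle\langle s_n|$. With $z=E_n+\Delta_ny$,
\begin{equation}
1-E_n\langle s_n|(z-h_n^0)^{-1}|s_n\rangle=1-\frac{1-\alpha\kappa_n^2}{1+\kappa_ny}-\alpha\kappa_n\int\frac{\varphi_n(v)}{y-v}\,\dd v=\frac{\kappa_n}{R_n(y)} .
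\end{equation}
The resolvent identity then gives $(z-h_n)^{-1}s_n=(R_n/\kappa_n)(z-h_n^0)^{-1}s_n$. It follows that
\begin{gather}
\int\frac{\rho_n(\dd y')}{y-y'}=R_n(y)-\kappa_n,\label{eq:cauchy}\\
(z-h_n)^{-1}s_n=\frac{\sqrt{1-\varepsilon_n^2}}{\Delta_nD_n(y)}\,e_n\ \oplus\ \sqrt\alpha\,R_n(y)\,g_n(\omega)\,(z-\omega-h_{n-1})^{-1}s_{n-1}.
\end{gather}
Iterating the second formula, we obtain for $n\ge1$
\begin{equation}\label{eq:Phi}
\Phi_n(z)\equiv\Pi_n(z-h_N)^{-1}s_N=\frac{\sqrt{1-\varepsilon_n^2}}{\Delta_nD_n(y_n)}\prod_{k=n+1}^N\sqrt\alpha\,R_k(y_k)\,g_k(\omega_k),
\end{equation}
where $y_k=(z-\omega_N-\cdots-\omega_{k+1}-E_k)/\Delta_k$.

On the real axis, each factor $g_k(\omega_k)^2=f(y_k-r_ky_{k-1})/\Delta_k$ couples two neighboring variables. This suggests the transfer operators
\begin{equation}
\big(L_k[F]u\big)(y')=\alpha\int F(y)\,f(y-r_ky')\,u(y)\,\dd y,\qquad L_k=L_k\big[|R_k|^2\big],
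\end{equation}
acting on bounded functions with the supremum norm. They satisfy
\begin{equation}\label{eq:dual}
\|L_k[F]\|\le\alpha\sup|F|,\qquad \int L_k[F]u\;\dd\rho_{k-1}=\alpha\int F\varphi_ku\,\dd y .
\end{equation}
We also define
\begin{equation}\label{eq:tk}
w_k=L_{k+1}\cdots L_N1,\qquad t_k=-i\alpha\int R_k'\,\overline{R_k}\,\varphi_kw_k\,\dd y .
\end{equation}
The quantity $\mathrm{Re}\,t_k/\Delta_k$ is the mean Wigner time delay \cite{Wigner} of the emission from level $k$. The Appendix proves the following estimates.

\begin{lemma}\label{lem}
There are $\alpha_0$ and $\tau$ with the properties in the first sentence of Theorem~\ref{th:mass} such that, for $\alpha\le\alpha_0$ and $1\le k\le N$:
\begin{enumerate}
\item[(a)] $D_k$ and $D_k'$ extend continuously to $\mathrm{Im}\,y\ge0$, where $D_k\ne0$ and $|D_k-y|+|D_k'-1|\le C\alpha$. For real $y$, $|D_k|\ge c(\alpha+|y|)$. The measure $\rho_k$ has density $\alpha|R_k|^2\varphi_k$.
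\item[(b)] Every product $L_{j+1}\cdots L_k$ has norm at most $C$. If $\int u\,\dd\rho_k=0$, then $\|L_ku\|\le\frac12\|u\|$.
\item[(c)] $|t_k|\le K$ and $|\mathrm{Re}\,t_k-\tau|\le K\big(k^{-1}+2^{-(N-k)}\big)$.
\end{enumerate}
\end{lemma}

By (a) and Eq.~\eqref{eq:dual}, $\int L_ku\,\dd\rho_{k-1}=\int u\,\dd\rho_k$. Hence $\int w_k\,\dd\rho_k=1$, and the contraction in (b) can be iterated. Part (a) also gives $|R_k|+|R_k'|\le K$ on the real axis.

\subsection{The time at which each mass is occupied}

The semi-classical trajectory reaches the mass $E_n$ at the time $T_n=(M_0^3-E_n^3)/(3\ell)$. We claim that, for $1\le n\le N$,
\begin{equation}\label{eq:soj}
\int_0^\infty p_n\,\dd t\le K\sqrt n,\qquad V_n\equiv\int_0^\infty(t-T_n)^2p_n\,\dd t\le KN^2\sqrt n .
\end{equation}

Since $\Phi_n(z)=-i\int_0^\infty e^{izt}\psi_n(t)\,\dd t$, we can use Plancherel's theorem on a line $\mathrm{Im}\,z>0$ and then let $\mathrm{Im}\,z\downarrow0$. At fixed $N$, dominated convergence justifies the limit. The frequencies range over a compact set, and by Lemma~\ref{lem}(a) both $\Phi_n$ and $\partial_z\Phi_n$ are $O(1/(1+|z|))$. Changing variables from $(z,\omega_N,\dots,\omega_{n+1})$ to $(y_N,\dots,y_n)$, we find
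\begin{equation}
\int_0^\infty p_n\,\dd t=\frac{1-\varepsilon_n^2}{2\pi\Delta_n}\int\frac{w_n(y)}{|D_n(y)|^2}\,\dd y\le\frac K{\Delta_n}.
\end{equation}
This is the first bound in Eq.~\eqref{eq:soj}.

For the second, put $\Theta_n=\sum_{k>n}t_k/\Delta_k$. The product rule gives
\begin{equation}
(-i\partial_z-\Theta_n)\Phi_n=\sum_{k=n}^N\frac{\Phi_n^{(k)}}{\Delta_k}.
\end{equation}
For $k>n$, $\Phi_n^{(k)}$ is Eq.~\eqref{eq:Phi} with $R_k$ replaced by $A_k=-iR_k'-t_kR_k$. In $\Phi_n^{(n)}$, the factor $1/D_n$ is replaced by $-i(1/D_n)'$. Take inner products over real $z$ and all frequencies. For $n<j<k$,
\begin{equation}
\langle\Phi_n^{(j)},\Phi_n^{(k)}\rangle=\frac{1-\varepsilon_n^2}{\Delta_n}\int\frac{\dd y}{|D_n|^2}\;L_{n+1}\cdots L_{j-1}\,L_j[\overline{A_j}R_j]\,L_{j+1}\cdots L_{k-1}\,L_k[\overline{R_k}A_k]\,w_k .
\end{equation}
By Eqs.~\eqref{eq:dual} and \eqref{eq:tk}, the function $L_k[\overline{R_k}A_k]w_k$ has mean $t_k-t_k=0$ with respect to $\rho_{k-1}$. Each of the operators $L_{k-1},\dots,L_{j+1}$ therefore reduces its norm by at least half. The remaining operators have total norm at most $K$, so
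\begin{equation}
|\langle\Phi_n^{(j)},\Phi_n^{(k)}\rangle|\le K\,2^{-(k-j)}/\Delta_n .
\end{equation}
The same representation gives $\|\Phi_n^{(k)}\|^2\le K/\Delta_n$ for all $k\ge n$. We separate the term $k=n$ by the triangle inequality and sum the geometric series in the rest. This yields
\begin{equation}\label{eq:var}
\int_0^\infty|t-\Theta_n|^2p_n\,\dd t\le\frac K{\Delta_n}\sum_{k=n}^N\frac1{\Delta_k^2}\le KN^2\sqrt n .
\end{equation}

It remains to locate $\Theta_n$. From $\ell=\mu^4/(4\tau)$ and $\mu^2=\Delta_k(E_k+E_{k-1})$ we get the identity
\begin{equation}
T_{k-1}-T_k=\frac{\tau}{\Delta_k}+\frac{\Delta_k^3}{12\ell}.
\end{equation}
Together with Lemma~\ref{lem}(c), it gives $|\mathrm{Re}\,\Theta_n-T_n|\le K\sqrt N$. Since $|t-\mathrm{Re}\,\Theta_n|\le|t-\Theta_n|$, the second bound in Eq.~\eqref{eq:soj} follows.

\subsection{The mass at a given clock reading}

The bounds \eqref{eq:soj} are integrated over time and say nothing directly about $n=0$. We convert them into pointwise bounds by estimating the flow of probability between levels.

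For $n\le k$ we have $\|\Pi_ns_k\|\le\varepsilon_{n+1}\cdots\varepsilon_k$, and every $\varepsilon_i\le\frac12$. Also, $H_{\mathrm{rad}}$ commutes with each $\Pi_n$. Hence, for $m<n$,
\begin{equation}\label{eq:hop}
\|\Pi_mh_N\Pi_n\|\le\sum_{k\ge n}E_k\,4^{-(k-n)}\,\varepsilon_n\,2^{-(n-m-1)}\le\frac{K}{\sqrt n}\,2^{-(n-m)} .
\end{equation}
In particular, $p_0$ is a Lipschitz function of time. Since $1-p_0$ is integrable by Eq.~\eqref{eq:soj}, we conclude that $p_0(t)\to1$.

Let $\mathcal T$ be the observable that equals $T_n$ in sector $n$, and put $\bar t=\min(t,\tev)$. As $\tev$ is a constant times $N^{3/2}$, Eq.~\eqref{eq:main} is equivalent to
\begin{equation}\label{eq:cheb}
\mathrm{Prob}_t\big(|\mathcal T-\bar t\,|>4\xi\big)\le KN^2/\xi^2\qquad(\xi>0).
\end{equation}
This is trivial unless $N\le\xi\le\tev$, which we now assume.

Choose $a$ with $a+2\xi<\tev$. Let $\theta$ vanish below $a$, equal $1$ above $a+\xi$, and be linear in between. The expectation $X(t)=\sum_n\theta(T_n)p_n(t)$ obeys
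\begin{equation}
|\dot X|\le2\sum_{m<n}\|\Pi_mh_N\Pi_n\|\,\big|\theta(T_m)-\theta(T_n)\big|\sqrt{p_mp_n}.
\end{equation}
We integrate this over $\Omega=\{t\ge0:\ t\le a-2\xi\ \text{or}\ t\ge a+3\xi\}$, using $T_m-T_n\le K(n-m)\sqrt n$. There are two kinds of terms.
\begin{itemize}
\item \textit{Short jumps}, $T_m-T_n\le\xi$. A nonzero term has $T_n,T_m\in(a-\xi,a+2\xi)$. Thus $m\ge1$, and both times are at distance at least $\xi$ from $\Omega$. Eq.~\eqref{eq:soj} gives $\int_\Omega\sqrt{p_mp_n}\,\dd t\le KN^2\sqrt n/\xi^2$. Also $|\theta(T_m)-\theta(T_n)|\le K(n-m)\sqrt n/\xi$. With Eq.~\eqref{eq:hop}, the sum over $m$ is at most $KN^2\sqrt n/\xi^3$. Since $\sqrt n\le K(T_{n-1}-T_n)$, the sum of $\sqrt n$ over the allowed $n$ is at most $K\xi$. These terms contribute at most $KN^2/\xi^2$.
\item \textit{Long jumps}, $T_m-T_n>\xi$. Here $n-m\ge\sqrt N/K$. The Cauchy-Schwarz inequality with weight $1+(t-T_n)^2$ gives $\int_0^\infty\sqrt{p_n}\,\dd t\le KN^{5/4}$. These terms contribute at most $KN^{9/4}2^{-\sqrt N/K}\le K/N\le KN^2/\xi^2$.
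\end{itemize}
We conclude that $\int_\Omega|\dot X|\,\dd t\le KN^2/\xi^2$.

To exclude fast evaporation, we may assume $t+4\xi<\tev$, since $\mathcal T\le\tev$. Take $a=t+2\xi$, so that $[0,t]\subset\Omega$. In the initial state the probability of $n\le N-j$ is at most $4^{-j}$, so $X(0)\le K/N$. Hence $\mathrm{Prob}_t(\mathcal T\ge t+3\xi)\le X(t)\le KN^2/\xi^2$.

To exclude slow evaporation, take $a=\bar t-3\xi$, so that $[t,\infty)\subset\Omega$. Since $p_0\to1$, we have $X(\infty)=1$. Hence $\mathrm{Prob}_t(\mathcal T\le\bar t-3\xi)\le1-X(t)\le KN^2/\xi^2$. This proves Eq.~\eqref{eq:cheb}.

Finally, Eq.~\eqref{eq:cheb} gives $p_0(t)\le\min\{1,KN^2/(\tev-t)^2\}$ for $t<\tev$, so $\int_0^{\tev}p_0\,\dd t\le KN$. For later times, $\tev-T_n=E_n^3/(3\ell)$ and Eq.~\eqref{eq:soj} give
\begin{equation}
\int_{\tev}^\infty(1-p_0)\,\dd t\le N+\sum_{n\ge1}\frac{V_n}{(N+\tev-T_n)^2}\le N+KN^2\sum_{n\ge1}\frac{\sqrt n}{(N+n^{3/2})^2}\le KN .
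\end{equation}
These two bounds prove Eq.~\eqref{eq:life} and complete the proof of Theorem~\ref{th:mass}. \hfill$\square$

\section{\label{sec:uni}Entanglement in the fine-grained description}

\subsection{Two choices with the same mass law}

Let $S(t)$ be the entanglement entropy between the black hole and all emitted quanta. The terms of Eq.~\eqref{eq:state} contain different numbers of quanta. The reduced state of the black hole is therefore $\bigoplus_np_n\varrho_n$, where $\varrho_n$ is the reduced state of $U_nb$ on $B_n$. Writing $S_n$ for the entropy of $\varrho_n$, we have exactly
\begin{equation}\label{eq:S}
S(t)=\sum_np_nS_n-\sum_np_n\log p_n .
\end{equation}

One option is to take $B_{n-1}=\mathbb C^q\otimes B_n$ and let $W_n$ append a maximally entangled pair. Then $S_n=(N-n)\log q$, which for $q=2$ is the growing entropy of Ref.~\cite{WMY}. Another option is
\begin{equation}\label{eq:dim}
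\dim B_n=e^{n\sigma}=e^{S_{\mathrm{BH}}},\qquad q\ge e^\sigma .
\end{equation}
Theorem~\ref{th:mass} holds for both, with identical probabilities $p_n(t)$. The violation of the entropy bound is thus not forced by the coherent-state dynamics. We adopt Eq.~\eqref{eq:dim} from now on.

\subsection{The Page curve in clock time}

The entropies $S_n$ are estimated by the usual random-state method \cite{Page93,HP}. Theorem~\ref{th:mass} supplies their dependence on time. In this section $K$ may also depend on $q$.

\begin{theorem}\label{th:page}
Assume $\alpha\le\alpha_0$ and Eq.~\eqref{eq:dim}.
\begin{enumerate}
\item[(i)] For any isometries $W_n$, one has $S_n\le S_{\mathrm{BH}}(E_n)$, and at all times $S(t)\le\langle S_{\mathrm{BH}}\rangle_t+\log(1+\langle n\rangle_t)+1$.
\item[(ii)] For any isometries $W_n$, a fixed operation on the radiation recovers the initial microstate exactly with probability $p_0(t)$, which tends to $1$.
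\item[(iii)] Fix $b$ and draw the $W_n$ independently from the Haar measure. With probability at least $1-1/N$, the following holds for all $t\ge0$:
\begin{equation}\label{eq:page}
\Big|S(t)-N\min\big\{(1-x)\log q,\ x\sigma\big\}\Big|\le KN^{2/3},\qquad x=\left(1-\frac t{\tev}\right)_+^{2/3}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The first bound is $S_n\le\log\dim B_n$. Among distributions on the nonnegative integers with mean $\langle n\rangle$, the geometric one has the largest entropy, which is at most $\log(1+\langle n\rangle)+1$. Now use Eq.~\eqref{eq:S}.

(ii) Since $\dim B_0=1$, $U_0$ is an isometry from $B_N$ into the labels of the $N$ quanta. Measure the number of quanta, and invert $U_0$ if the result is $N$. By Eq.~\eqref{eq:state}, the outcome probabilities and the frequency wave function are independent of $b$.

(iii) Let $d=\dim B_{n-1}$. The Haar average of two copies of $W_n\varrho_nW_n^\dagger$ is a combination of the identity and the swap, fixed by its trace and by $\mathrm{tr}\,\varrho_n^2$. This gives
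\begin{equation}
\mathbb E_{W_n}\mathrm{tr}\,\varrho_{n-1}^2=\frac{d(q^2-1)+q(d^2-1)\,\mathrm{tr}\,\varrho_n^2}{d^2q^2-1}\le\frac1d+\frac{\mathrm{tr}\,\varrho_n^2}q .
\end{equation}
Starting from the pure state $\varrho_N$, we obtain $\mathbb E\,\mathrm{tr}\,\varrho_n^2\le q^{-(N-n)}+\frac43e^{-n\sigma}$. Put $S_n^*=\min\{(N-n)\log q,\ n\sigma\}$. Counting dimensions gives $S_n\le S_n^*$, while $S_n\ge-\log\mathrm{tr}\,\varrho_n^2$. Markov's inequality and a union bound over $0<n<N$ show that, with probability at least $1-1/N$,
\begin{equation}
0\le S_n^*-S_n\le\log\tfrac73+2\log N\qquad\text{for all }n .
\end{equation}
Since $n/N=(1-T_n/\tev)^{2/3}$, we have $|n/N-x|\le(|T_n-\bar t\,|/\tev)^{2/3}$. Integrating the tail bound \eqref{eq:main} gives $\langle|n/N-x|\rangle_t\le KN^{-1/3}$. The last term of Eq.~\eqref{eq:S} is at most $\log(N+1)$, and Eq.~\eqref{eq:page} follows.
\end{proof}

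The logarithm in (i) arises only from the superposition of different masses. With $\beta=(\log q)/\sigma$, the curve in Eq.~\eqref{eq:page} peaks at $t=\tev[1-(\beta/(1+\beta))^{3/2}]$. This is Page's expression \cite{Page13}, with $\beta$ the ratio of the entropy radiated to the entropy lost by the black hole.

\subsection{Hawking pairs as nonorthogonal interior states}

The pair description can be kept. Let $k=N-n$, let $|r\rangle$ run over an orthonormal basis of the $k$ labels, and define $|b,\bar r\rangle=q^{k/2}(\langle r|\otimes1)U_nb\in B_n$. Then
\begin{equation}
U_nb=q^{-k/2}\sum_r|r\rangle\otimes|b,\bar r\rangle .
\end{equation}
This has the form of a star in the state $b$ together with $k$ maximally entangled pairs. However, the interior states $|b,\bar r\rangle$ are nonorthogonal, and they span at most $e^{S_{\mathrm{BH}}}$ dimensions. This is the non-isometric encoding of Akers et al.\ \cite{Akers}. The excess entropy in Ref.~\cite{WMY} comes from treating these interior states as orthogonal.

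\section{\label{sec:con}Conclusion}

\subsection{Summary of the results}

The coherent-state Hamiltonian alone can remove only a small fraction of the mean mass. With free radiation added and the scaling \eqref{eq:scale}, it gives complete evaporation from initial data, with the mass law $M^3=M_0^3-3\ell t$ up to the error in Eq.~\eqref{eq:main}. No anti-universe or final condition is needed. The entropy bound can be respected throughout, and the information returns under the same Hamiltonian.

\subsection{The infalling observer}

Our results concern the asymptotic clock. Under Eq.~\eqref{eq:dim}, information leaves with the quanta, so the questions raised by complementarity and firewalls \cite{AMPS} still apply. The model has no interior geometry, and we make no claim about the smoothness of the horizon.

\subsection{Toward a field theory}

Several features remain assumptions. The area spectrum and the overlaps are not derived from the Wheeler-DeWitt equation. The quanta are distinguishable, and each level emits one broadened line, so the spectrum is not Planckian. We have not computed $\alpha_0$, and matching Hawking's luminosity may require a large, though fixed, area quantum $\sigma$. For identical bosons, exchange terms spoil the product formula \eqref{eq:Phi}. Extending the uniform estimates to that case is an open problem.

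\section*{Appendix. Proof of Lemma~\ref{lem}}

We write $\hat\rho(t)=\int e^{-iyt}\rho(\dd y)$ and decrease $\alpha_0$ finitely many times, in a way that depends only on $f$. A measure and its density are denoted by the same symbol.

\subsubsection*{Step 1: Uniform bounds on the line shapes}

By Eq.~\eqref{eq:D}, $1/D_n$ is the diagonal resolvent element of a Friedrichs Hamiltonian with a level at zero and coupling density $\alpha(1+\kappa_nv)\varphi_n(v)$. It is therefore the Cauchy transform of a probability measure $\nu_n$ with mean zero and variance $\alpha\int(1+\kappa_nv)\varphi_n\,\dd v$. Eq.~\eqref{eq:cauchy} gives $\rho_n=(1+\kappa_ny)\nu_n$.

If $\int|y|\,\dd\rho_{n-1}\le1$, this variance is at most $4\alpha$. By induction,
\begin{equation}\label{eq:mom}
\int|y|\,\dd\rho_n\le2\sqrt\alpha+4\alpha\le3\sqrt\alpha\le1 .
\end{equation}
Next, write
\begin{equation}\label{eq:kern}
D_n(y)=y+i\alpha\int_0^\infty e^{iyt}\gamma_n(t)\,\dd t,\qquad \gamma_n(t)=(1+i\kappa_n\partial_t)\big[\hat f(t)\hat\rho_{n-1}(r_nt)\big].
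\end{equation}
The function $\hat f$ is Schwartz, and $|\hat\rho_{n-1}|,|\hat\rho_{n-1}'|\le1$. Hence $|\gamma_n(t)|\le C(1+|t|)^{-4}$. This gives the continuous extension and the bound $|D_n-y|+|D_n'-1|\le C\alpha$.

Fix $0<\eta<1/8$ with $f\ge f(0)/2$ on $[-4\eta,4\eta]$, and let $I=[-\eta,\eta]$. For small $\alpha$, Eq.~\eqref{eq:mom} gives $\rho_{n-1}(I)\ge\frac12$, so
\begin{equation}\label{eq:low}
\varphi_n\ge f(0)/4\qquad\text{on }I .
\end{equation}
Thus $\mathrm{Im}\,D_n=\pi\alpha(1+\kappa_ny)\varphi_n\ge c\alpha$ on $I$. For $|y|\ge2C\alpha$ we have $|D_n|\ge|y|/2$. Once $2C\alpha\le\eta$, these two bounds give $|D_n|\ge c(\alpha+|y|)$ on the real axis. Above the axis, $\mathrm{Im}\,D_n\ge\mathrm{Im}\,y>0$.

The Cauchy transform \eqref{eq:cauchy} is therefore continuous up to the real axis. Stieltjes inversion shows that $\rho_n$ has density $-\pi^{-1}\mathrm{Im}\,R_n=\alpha|R_n|^2\varphi_n$. This proves (a).

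\subsubsection*{Step 2: Contraction of the transfer operators}

Here we adapt the idea of Dobrushin's contraction coefficient \cite{Dobrushin}. By (a), $|R_n|\le C/(\alpha+|y|)$ on $I$ and $|R_n|\le C$ outside $I$. Hence $\|L_n\|\le C$.

Suppose that $\int u\,\dd\rho_n=0$, and put $v=r_ny'$. Subtracting $f(-v)\varphi_n(0)^{-1}\int u\,\dd\rho_n$ from $L_nu$ gives
\begin{equation}
(L_nu)(y')=\int_I\left[\frac{f(y-v)}{\varphi_n(y)}-\frac{f(-v)}{\varphi_n(0)}\right]u\,\dd\rho_n+\alpha\int_{I^c}|R_n|^2f(y-v)\,u\,\dd y-\frac{f(-v)}{\varphi_n(0)}\int_{I^c}u\,\dd\rho_n .
\end{equation}
By Eq.~\eqref{eq:low} and $|\varphi_n'|\le\sup|f'|$, the bracket is at most $C|y|$. By Eq.~\eqref{eq:mom}, the first and third terms are at most $C\sqrt\alpha\,\|u\|$. The second is at most $C\alpha\|u\|$. For small $\alpha$, we get $\|L_nu\|\le\frac12\|u\|$.

Now let $u_j=L_{j+1}\cdots L_k1$. Its mean with respect to $\rho_j$ is $1$, and $u_{j-1}-1=L_j(u_j-1)+(L_j1-1)$. Thus $\|u_{j-1}-1\|\le\frac12\|u_j-1\|+C$, and so $\|u_j\|\le C$. Any bounded function is a constant plus a function of mean zero, so (b) follows.

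\subsubsection*{Step 3: The universal line shape of a large black hole}

We use the Fourier distance $\mathrm{dist}(\rho,\tilde\rho)=\sup_{t>0}|\hat\rho(t)-\hat{\tilde\rho}(t)|/t$, of the type introduced in Ref.~\cite{GTW}. The probability measures satisfying Eq.~\eqref{eq:mom} form a complete metric space for it, by L\'evy's continuity theorem and Fatou's lemma.

Let $D$ and $\tilde D$ have the form \eqref{eq:kern} with kernels $\gamma$ and $\tilde\gamma$, and let $1/D$ and $1/\tilde D$ be the Cauchy transforms of probability measures $\nu$ and $\tilde\nu$. The identity $1/D-1/\tilde D=(\tilde D-D)/(D\tilde D)$ becomes $\hat\nu-\hat{\tilde\nu}=\alpha\,\hat\nu*\hat{\tilde\nu}*(\tilde\gamma-\gamma)$, with convolutions on $t\ge0$. Since $|\hat\nu*\hat{\tilde\nu}|(t)\le t$,
\begin{equation}\label{eq:duh}
\mathrm{dist}(\nu,\tilde\nu)\le\alpha\int_0^\infty|\gamma-\tilde\gamma|\,\dd t .
\end{equation}
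Set $\kappa=0$ and $r=1$ in the recursion $\rho_{n-1}\mapsto\rho_n$, so that $\gamma=\hat f\hat\rho$. By Eq.~\eqref{eq:duh}, this map contracts distances by a factor $C\alpha$. Let $\rho_*$ be its fixed point, with associated $\gamma_*$, $\varphi_*$, $D_*$, $R_*=1/D_*$ and $L_*$. Steps 1 and 2 apply to these as well.

Put $\delta_n=\mathrm{dist}(\rho_n,\rho_*)$. Since $\kappa_n$ and $r_n-1$ are at most $C/n$,
\begin{equation}
|\gamma_n-\gamma_*|+|\hat\varphi_n-\hat\varphi_*|\le C(1+|t|)^{-4}(\delta_{n-1}+1/n).
\end{equation}
Moreover, $\hat\rho_n-\hat\nu_n=\kappa_n\int y(e^{-iyt}-1)\,\dd\nu_n$, so $\mathrm{dist}(\rho_n,\nu_n)\le4\alpha\kappa_n$. Hence $\delta_n\le\frac14\delta_{n-1}+C/n$, which gives $\delta_n\le C/n$. It follows that $D_n-D_*$, $D_n'-D_*'$ and $\varphi_n-\varphi_*$ are uniformly $O(1/n)$. With (a), we obtain on the real axis
\begin{equation}\label{eq:conv}
|R_n-R_*|+|R_n'-R_*'|\le\frac Kn,\qquad |R_*|+|R_*'|\le\frac K{1+|y|}.
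\end{equation}
Writing $\rho_n-\rho_*=\alpha(|R_n|^2-|R_*|^2)\varphi_n+\alpha|R_*|^2(\varphi_n-\varphi_*)$, we find $\|\rho_n-\rho_*\|_{L^1}\le K/n$.

We also have $\|L_n-L_*\|\le K/n$. Replacing $R_n$ by $R_*$ costs $K/n$ by Eq.~\eqref{eq:dual}. The remaining difference $f(y-r_ny')-f(y-y')$ is at most $C|y'|/n$. It is supported on a set of length at most $2$, on which $|R_*(y)|^2\le K/(1+|y'|)^2$.

\subsubsection*{Step 4: The mean delay}

By Step 2, the sequence $L_*^j1$ converges to a function $w_*$ with $0\le w_*\le C$, $L_*w_*=w_*$ and $\int w_*\,\dd\rho_*=1$. We have
\begin{equation}
w_{n-1}-w_*=L_n(w_n-w_*)+(L_n-L_*)w_* .
\end{equation}
The mean of $w_n-w_*$ with respect to $\rho_n$ is $\int w_*\,\dd(\rho_*-\rho_n)$, which is at most $K/n$ in modulus. Hence $\|w_{n-1}-w_*\|\le\frac12\|w_n-w_*\|+K/n$, and
\begin{equation}
\|w_n-w_*\|\le K\big(n^{-1}+2^{-(N-n)}\big).
\end{equation}
Define $t_*$ by Eq.~\eqref{eq:tk} with starred quantities, and set $\tau=\mathrm{Re}\,t_*$. The last bound and Eq.~\eqref{eq:conv} give $|t_n-t_*|\le K(n^{-1}+2^{-(N-n)})$. This proves (c).

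We can compare the fixed points for two couplings $\alpha$ and $\alpha'$ in the same way. The right side of Eq.~\eqref{eq:duh} becomes $\int|\alpha\gamma-\alpha'\tilde\gamma|\,\dd t$, and $|\alpha-\alpha'|$ replaces $1/n$ in the subsequent bounds. The constants are locally uniform in $\alpha$, so $\tau$ is continuous.

It remains to bound $\tau$. Since $R_*'=-D_*'R_*^2$, we have $t_*=i\int D_*'R_*\,\rho_*w_*\,\dd y$. Using $|D_*'-1|\le C\alpha$, $|R_*|\le C/\alpha$ and $\mathrm{Im}\,R_*=-\pi\rho_*$, we get
\begin{equation}
\Big|\tau-\pi\int\rho_*^2w_*\,\dd y\Big|\le C .
\end{equation}
As $\pi\rho_*\le C/\alpha$, this gives $\tau\le C/\alpha$. For the lower bound, $\rho_*\le C\alpha/y^2$ shows that an interval $|y|\le C'\alpha$ carries at least half of the probability measure $\rho_*w_*\,\dd y$. The Cauchy-Schwarz inequality on this interval gives $\frac14\le C\alpha\int\rho_*^2w_*\,\dd y$. Hence $\tau\ge c/\alpha$ for small $\alpha_0$. \hfill$\square$

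\end{document}
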